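\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\theequation}{\thesection.\alph{equation}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\bO}{{\partial\Omega}}

\begin{document}
\title[Heat content with doubly singular data]
{A short proof of the heat content asymptotics with doubly singular data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Omega$ be a smooth compact subdomain of a closed Riemannian manifold.
Suppose that the initial temperature and the specific heat behave like $r^{-a}$
and $r^{-b}$, where $r$ is the distance to $\partial\Omega$. We give a short and
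elementary proof of the theorem of van den Berg and Gilkey that the heat content
has a complete asymptotic series, and we obtain a closed formula for every
coefficient. All complex exponents with $\Re(a)<1$ and $\Re(b)<1$ are covered.
Log terms can occur when $a+b$ is an integer of either parity, so the original
statement needs a correction when $a+b=0,-2,-4,\dots$, which we supply.
\end{abstract}
\maketitle

\section{Introduction}

The heat which a body loses to cold surroundings in a short time is governed by
the geometry of its boundary. For a set of finite perimeter in Euclidean space,
the loss is to first order $\sqrt{t/\pi}$ times the perimeter \cite{MPPP}. For a
smooth domain there is a complete asymptotic series \cite{BG15}. Van den Berg and
Gilkey \cite{BG14} extended this series to the case in which both the initial
temperature and the specific heat are singular on the boundary. We shall derive
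their result from Duhamel's formula and two integrals in one variable.

Throughout, $(M,g)$ is a closed Riemannian manifold, $\Omega\subset M$ is a
compact subdomain with smooth boundary, and $V$ is a smooth vector bundle over
$M$, complexified if necessary. We fix an operator of Laplace type on $V$, given
locally by
$$D=-\{g^{uv}\partial_u\partial_v+a_1^u\partial_u+a_0\}\,.$$
It need not be self-adjoint. Let $\phi$ and $\rho$ be integrable sections of $V$
and $V^*$ over $\Omega$, and let $\phi_\Omega$ and $\rho_\Omega$ be their
extensions by zero. The \emph{heat content} is
$$\beta(t):=\int_M\langle e^{-tD}\phi_\Omega,\rho_\Omega\rangle\,dx\,.$$

\subsection{The initial temperature and the specific heat}
Use the normal geodesics to identify a neighborhood of $\bO$ in $M$ with a collar
$\CC=[-\delta,\delta]\times\bO$. The coordinates are $(r,y)$, where $r$ is the
signed distance to $\bO$, positive inside $\Omega$. Then $dx=J(r,y)\,dr\,dy$ with
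$J(0,y)=1$. Extend $r$ smoothly over $\Omega$ so that $r>\delta$ on
$\Omega\setminus\CC$. Let
$$\U:=\{(a,b)\in\mathbb{C}^2:\Re(a)<1,\ \Re(b)<1\},\qquad
\U_0:=\{(a,b)\in\U:a+b\notin\mathbb{Z}\}\,.$$
The set $\U_0$ is connected, being the complement in $\U$ of a locally finite
family of complex lines. We assume that $(a,b)\in\U$ and that
$$\phi=r^{-a}\Phi\quad\text{and}\quad\rho=r^{-b}\Psi\,,$$
where $\Phi$ and $\Psi$ are smooth on $\Omega$ up to the boundary. Their
restrictions to $\bO$ are denoted by $\phi_0$ and $\rho_0$. Whenever $(a,b)$ is
varied, $\Phi$ and $\Psi$ are held fixed.

\subsection{The asymptotic series}
On $\CC$ define the first order operator $Aw:=D(rw)-rDw$. In the coordinates
$(r,y)$ it is $A=-2\partial_r-a_1^r$. Since $|dr|=1$, the Leibniz rule gives
\begin{equation}\label{E1.a}
D\{f(r)w\}=-f''(r)w+f'(r)Aw+f(r)Dw\,.
\end{equation}
Define differential operators $P_{n,p}$ on $\CC$ and functions $\II_{n,p,k}$ on
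$\bO$ by
\begin{equation}\label{E1.b}
\frac{(-1)^n}{n!}(\zeta A+D)^n=\sum_{p=0}^n\zeta^pP_{n,p},\qquad
\II_{n,p,k}:=\frac1{k!}\,\partial_r^k\{\langle P_{n,p}\Phi,\Psi\rangle J\}\Big|_{r=0}\,.
\end{equation}
Iterating Equation~\eqref{E1.a} with powers of $r$ shows that, for $0<r\le\delta$,
\begin{equation}\label{E1.c}
F_n(r):=\frac{(-1)^n}{n!}\int_\bO\langle D^n\phi,\rho\rangle J\,dy
=r^{-2n-a-b}H_n(a,r)\,,
\end{equation}
where $H_n$ is polynomial in $a$, smooth in $r\in[0,\delta]$, and independent of
$b$. Hence the integral of $\langle D^n\phi,\rho\rangle$ over $\{r>\eta\}$ is,
up to $o(1)$ as $\eta\downarrow0$, a linear combination of $1$, of $\log\eta$,
and of finitely many powers $\eta^s$ with $s\ne0$. The coefficient of $1$ is the
\emph{regularized integral} (Hadamard's finite part), written
$\operatorname{Reg}\int_\Omega$. Set
\begin{align}
\beta_n^\Omega&:=\frac{(-1)^n}{n!}\operatorname{Reg}\int_\Omega
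\langle D^n\phi,\rho\rangle\,dx\,,\label{E1.d}\\
\beta_j^\bO&:=\sum_{2n-p+k=j}c_{n,p,k}(a,b)\int_\bO\II_{n,p,k}\,dy\,.\label{E1.e}
\end{align}
The sum is over $0\le p\le n$ and $k\ge0$, so $n\le j$ and $k\le j$. The
constants are
$$c_{n,p,k}(a,b):=\frac{\Gamma(1-a)\Gamma(1-b+k)}{2\pi}
\cos\Big(\frac{\pi(a-b+p+k)}2\Big)\Gamma\Big(\frac{a+b-1+p-k}2\Big)\,.$$

\begin{theorem}\label{T1.1}
Let $(a,b)\in\U_0$. For every positive integer $N$, as $t\downarrow0$,
\begin{equation}\label{E1.f}
\beta(t)=\sum_{n=0}^{N-1}t^n\beta_n^\Omega
+\sum_{j=0}^{2N}t^{(1+j-a-b)/2}\beta_j^\bO+O(t^N)\,.
\end{equation}
\begin{enumerate}
\item The coefficients are holomorphic on $\U_0$, and the remainder estimate is
uniform on compact subsets of $\U_0$.
\item The integrands of $\beta_n^\Omega$ and $\beta_j^\bO$ are local invariants
of order at most $2n$ and $j$, respectively. They are bilinear in the derivatives
of the data, polynomial in the derivatives of the total symbol of $D$, and smooth
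in the $0$-jet of the metric.
\item We have $\beta_0^\bO=c(a,b)\int_\bO\langle\phi_0,\rho_0\rangle\,dy$, where
$c(a,b):=c_{0,0,0}(a,b)$ equals
$$\frac{2^{-a-b}}{\sqrt\pi}\,\Gamma\Big(\frac{2-a-b}2\Big)\Gamma(a+b-1)
\Big(\frac{\Gamma(1-a)}{\Gamma(b)}+\frac{\Gamma(1-b)}{\Gamma(a)}\Big)\,.$$
\end{enumerate}
\end{theorem}

The terms with $j>N$ are $O(t^{N/2})$. Thus one may also stop both sums at $N$
with an error $O(t^{(N-1)/2})$, which is the form used in \cite{BG14}. The
exponents may differ from one component of $\bO$ to another: write $\phi$ and
$\rho$ as sums of sections which vanish near all components but one, and use
bilinearity.

\subsection{Log terms}
Suppose now that $a+b\in\mathbb{Z}$. Let $\ell_n$ be the coefficient of $r^{-1}$
in the expansion of $F_n(r)$ at $r=0$. It is the integral of a local invariant
over $\bO$. We keep the definitions \eqref{E1.d} and \eqref{E1.e}, where
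$c_{n,p,k}(a,b)$ now means the constant term of the Laurent series of
$c_{n,p,k}(a,b+\varepsilon)$ at $\varepsilon=0$. The integrands are unchanged, so
Theorem~\ref{T1.1}~(2) still applies to them.

\begin{theorem}\label{T1.2}
Let $(a,b)\in\U$ with $a+b\in\mathbb{Z}$. For every positive integer $N$, as
$t\downarrow0$,
$$\beta(t)=\sum_{n=0}^{N-1}t^n\Big\{\beta_n^\Omega-\frac{\ell_n}2\log t\Big\}
+\sum_{j=0}^{2N}t^{(1+j-a-b)/2}\beta_j^\bO+O(t^N|\log t|)\,.$$
\end{theorem}

Let $(a)_n:=a(a+1)\cdots(a+n-1)$, let $\psi:=\Gamma'/\Gamma$, and let $\gamma$ be
Euler's constant.

\begin{corollary}\label{C1.3}
Let $(a,b)\in\U$ and let $\nu$ be a non-negative integer.
\begin{enumerate}
\item Let $a+b=-2\nu$. The formula of Theorem~\ref{T1.1}~(3) remains valid, and
the expansion \eqref{E1.f} holds for all $N$ if and only if every $\ell_n$
vanishes. If $a\in\mathbb{Z}$, this is so for all data. If $a\notin\mathbb{Z}$,
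it fails for suitable data on an interval in a circle.
\item Let $a+b=1-2\nu$. Then $\ell_n=0$ for $n<\nu$, and the coefficient of
$t^\nu\log t$ is
$$-\frac{(a)_{2\nu}}{2\cdot\nu!}\int_\bO\langle\phi_0,\rho_0\rangle\,dy\,.$$
\item Let $a+b=1$, and let $\Xi_1,\Xi_2\in C_0^\infty[0,\frac12)$ equal $1$ on
$[0,\eta]$ for some $\eta>0$. The heat content of $[0,1]$ in $\mathbb{R}$ for
$D=-\partial_x^2$, $\phi=x^{-a}\Xi_1$, and $\rho=x^{-b}\Xi_2$ is
$$-\frac12\log t+\log\eta+\int_\eta^{1/2}\Xi_1\Xi_2\,\frac{dx}x
-\frac{\gamma+\psi(a)+\psi(b)}2+O(t)\,.$$
\end{enumerate}
\end{corollary}

\begin{remark}\label{R1.4}\rm
Theorem~1.1 of \cite{BG14} excludes only $a+b=1,-1,-3,\dots$, and so asserts a
series without log terms also when $a+b=0,-2,-4,\dots$. By
Corollary~\ref{C1.3}~(1), this is false in general. For example, let $a=\frac12$
and $b=-\frac12$, and let $\phi=x^{-1/2}$ and $\rho=x^{1/2}(1+x)$ near the left
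end of an interval. The series then contains $-\frac38t\log t$, as one can also
see by applying \cite[Theorem~3.2]{BG14} to the summand $x^{3/2}$. The oversight
is in \cite[Section~4.4]{BG14}, where Taylor expansion lowers $a$ and $b$ by
integers and can move them into the excluded set.
Theorems~\ref{T1.1} and~\ref{T1.2} give the asserted series in every case in
which it exists, and give the correct series in the other cases.
\end{remark}

\subsection{Previous results}
The case of smooth $\rho$ is treated in \cite{BG15} with the pseudo-differential
calculus. The only earlier proof for doubly singular data that we know is that of
\cite{BG14}. It combines the result of \cite{BG15} and the same calculus with a
long analysis on the interval, which involves recursion relations and a computer
assisted regularization. None of this is used below.
Corollary~\ref{C1.3}~(3) sharpens the second main result of that paper,
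\cite[Theorem~1.2]{BG14}. Theorem~\ref{T1.2} also settles the case of non-real
exponents with $a+b=1-2\nu$, which was left open there. For the related problem
with boundary conditions, log terms at integer values of $a+b$ were anticipated
in \cite{BGK}.

Our ingredients are classical. The closest approach is that of Schilling
\cite{Sch}, who treats smooth data by passing to the wave equation and using
progressing waves built from the signed distance. We instead apply the heat
operator directly to $e^{i\xi r}w$, and no transport equations have to be solved.
Conjugation by an oscillating exponential is the basic device of geometrical
optics \cite{L}, and is also a standard way to compute heat trace coefficients
\cite{V}. Savo \cite{Sa} reduced the Dirichlet heat content to one dimension by
means of the distance function, and expressed its coefficients through the
algebra generated by $A$ and the Laplacian; see \cite{ARR} for a development of
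his method without boundary conditions. Lemma~\ref{L3.1} is due to Erd\'elyi
\cite{E}. Analytic continuation in the exponents is taken from
\cite{BGS,BG14}. That colliding powers produce log terms is familiar from
singular asymptotics \cite{GG}.

Apart from calculus and the maximum principle, we use only the following standard
fact \cite[Chapter~2]{BGV}. For smooth $v$, the equation $(\partial_t+D)u=0$ with
$u(0)=v$ has a unique solution $e^{-tD}v$, smooth on $[0,\infty)\times M$, and
$e^{-tD}$ has a smooth kernel for $t>0$.

\subsection{Outline of the paper}
Section~\ref{S2} describes the heat flow of $e^{i\xi r}w$, and Section~\ref{S3}
treats the integrals in one variable. Theorem~\ref{T1.1} is proved in
Section~\ref{S4} by writing $\phi$ as a superposition of such waves. In
Section~\ref{S5} we obtain Theorem~\ref{T1.2} by averaging
Equation~\eqref{E1.f} over a small circle of exponents, and we deduce
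Corollary~\ref{C1.3}.

From now on $N\ge1$ is fixed and $0<t\le1$. All estimates are locally uniform in
the exponents, and complex powers have their principal values.

\section{The heat flow of a plane wave}\label{S2}

\begin{lemma}\label{L2.1}
\
\begin{enumerate}
\item If $v\in C^{2N}(V)$, then
$$\Big\|e^{-tD}v-\sum_{n=0}^{N-1}\frac{(-t)^n}{n!}D^nv\Big\|_\infty
\le Ct^N\|D^Nv\|_\infty\,.$$
\item Let $w\in C^\infty(V)$ be supported in the interior of $\CC$. For
$\xi\in\mathbb{R}$,
$$e^{-tD}(e^{i\xi r}w)=e^{i\xi r-t\xi^2}\sum_{n=0}^{2N}\frac{(-t)^n}{n!}
(i\xi A+D)^nw+R(\xi,t)\,,$$
where $\int_{\mathbb{R}}\|R(\xi,t)\|_\infty\,d\xi=O(t^N)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a Hermitian metric and a compatible connection on $V$. Then
$D=\nabla^*\nabla+B$ with $B$ of first order. If $\Delta$ is the non-negative
scalar Laplacian and $(\partial_t+D)u=0$, then
$$(\partial_t+\Delta)|u|^2=-2|\nabla u|^2-2\Re(Bu,u)\le C|u|^2\,.$$
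By the maximum principle, $e^{-tD}$ is bounded in the supremum norm, uniformly
for $t\le1$. Duhamel's formula therefore gives, for any smooth section $u$ over
$[0,1]\times M$,
\begin{equation}\label{E2.a}
\|e^{-tD}u(0)-u(t)\|_\infty\le C\int_0^t\|(\partial_s+D)u(s)\|_\infty\,ds\,.
\end{equation}

Let $u(t)$ be the sum in Assertion~(1). It telescopes under $\partial_s+D$,
leaving $(-s)^{N-1}D^Nv/(N-1)!$. This proves Assertion~(1) for smooth $v$, and
the general case follows by approximation in $C^{2N}$.

Next let $u(t)$ be the main term in Assertion~(2). By Equation~\eqref{E1.a},
$e^{-i\xi r}De^{i\xi r}=\xi^2+i\xi A+D$. The sum again telescopes:
$$(\partial_s+D)u(s)=e^{i\xi r-s\xi^2}\frac{s^{2N}}{(2N)!}(i\xi A+D)^{2N+1}w\,.$$
This is bounded by $Cs^{2N}(1+|\xi|)^{2N+1}e^{-s\xi^2}$, whose integral in $\xi$
is $O(s^{N-1})$. Now apply Equation~\eqref{E2.a}.
\end{proof}

\section{The 1-dimensional integrals}\label{S3}

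\subsection{A Fourier integral}
For $G\in C_0^\infty[0,\infty)$ and $\Re(b)<1$, let
$$\FF_bG(\xi):=\int_0^\infty e^{i\xi r}r^{-b}G(r)\,dr\,.$$
This is continuous and bounded in $\xi$, and holomorphic in $b$.

\begin{lemma}\label{L3.1}
For every positive integer $Q$ and for $|\xi|\ge1$,
$$\FF_bG(\xi)=\sum_{k=0}^{Q-1}\frac{G^{(k)}(0)}{k!}\,\Gamma(1-b+k)
(-i\xi)^{b-1-k}+O(|\xi|^{-Q})\,.$$
\end{lemma}

\begin{proof}
We may assume that $|\xi|\ge2$. The formula holds for the function
$G=r^ke^{-r}$, since by the binomial series
$$\FF_bG(\xi)=\Gamma(1-b+k)(1-i\xi)^{b-1-k}
=\sum_{l=0}^\infty\frac{(-1)^l}{l!}\Gamma(1-b+k+l)(-i\xi)^{b-1-k-l}\,.$$
Subtracting a linear combination of these functions, we reduce to the case in
which $G$ vanishes to order $Q$ at $0$ and decays exponentially together with its
derivatives. Then the derivatives of $r^{-b}G$ of order less than $Q$ vanish at
$0$, and the derivative of order $Q$ is integrable. Integrating by parts $Q$
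times gives $\FF_bG(\xi)=O(|\xi|^{-Q})$.
\end{proof}

\subsection{A Gaussian integral}
For functions of $(a,b;t)\in\U_0\times(0,1]$, we write $h\equiv\tilde h$ if
$$h-\tilde h=\sum_{n=0}^{N-1}h_n(a,b)t^n+O(t^N)
\quad\text{with each $h_n$ holomorphic on }\U_0\,.$$
This relation is preserved by sums, by multiplication by $t$, and by
multiplication by holomorphic functions of $(a,b)$.

\begin{lemma}\label{L3.2}
Let $\sigma(\xi)$ be continuous in $(\xi,a,b)$ and holomorphic in $(a,b)\in\U_0$.
Suppose that
$$\sigma(\xi)=\sum_k\alpha_k^\pm|\xi|^{2s_k-1}+O(|\xi|^{-2N-2})
\quad\text{for }\pm\xi\ge1\,,$$
where the sum is finite, $\alpha_k^\pm$ and $s_k$ are holomorphic on $\U_0$, and
$s_k$ is never an integer. Then
$$\int_{\mathbb{R}}e^{-t\xi^2}\sigma(\xi)\,d\xi\equiv
\sum_k\frac{\alpha_k^++\alpha_k^-}2\,\Gamma(s_k)\,t^{-s_k}\,.$$
\end{lemma}

\begin{proof}
Subtract the displayed powers from $\sigma$ on $|\xi|\ge1$. What remains is
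$O((1+|\xi|)^{-2N-2})$. Its contribution is $\equiv0$, because $e^{-t\xi^2}$
differs from its Taylor polynomial of degree $N-1$ in $t$ by at most
$t^N\xi^{2N}$. For the powers themselves we use
$$2\int_1^\infty e^{-t\xi^2}\xi^{2s-1}\,d\xi
=\Gamma(s)t^{-s}-\sum_{l=0}^\infty\frac{(-t)^l}{l!\,(s+l)}\,.$$
For $\Re(s)>0$ this follows by writing $\int_1^\infty=\int_0^\infty-\int_0^1$,
and it extends analytically to all $s\ne0,-1,-2,\dots$. For $s=s_k$ the series on
the right is $\equiv0$.
\end{proof}

\subsection{The regularized integrals}

\begin{lemma}\label{L3.3}
The function $\beta_n^\Omega(a,b)$ is holomorphic on $\U_0$. If $(a,b)\in\U$ and
$a+b\in\mathbb{Z}$, then
$\beta_n^\Omega(a,b+\varepsilon)=-\ell_n/\varepsilon+\beta_n^\Omega(a,b)+O(\varepsilon)$.
\end{lemma}

\begin{proof}
In Equation~\eqref{E1.c}, expand $H_n$ in $r$ up to degree $2n$. The Taylor
remainder and the region $\Omega\setminus\CC$ give convergent integrals, which are
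holomorphic on $\U$. The other terms of $F_n$ are powers $r^{s-1}$ with
$s+a+b\in\mathbb{Z}$, multiplied by polynomials in $a$. The regularized integral
of $r^{s-1}$ over $[0,\delta]$ is $\delta^s/s$ if $s\ne0$, and is $\log\delta$ if
$s=0$. Replacing $b$ by $b+\varepsilon$ replaces $s$ by $s-\varepsilon$, and
$\delta^{-\varepsilon}/(-\varepsilon)=-1/\varepsilon+\log\delta+O(\varepsilon)$.
\end{proof}

\section{The proof of Theorem~\ref{T1.1}}\label{S4}

Write $z_j:=(1+j-a-b)/2$.

\subsection{Decomposition into plane waves}
Extend $\Phi$ smoothly across $\bO$. Choose $\chi\in C_0^\infty(-\delta,\delta)$
equal to $1$ near $0$, and regard $\chi(r)$ as a function on $M$ supported in
$\CC$. Let $w:=\chi(r)\Phi$. Let $f(r):=r^{-a}\chi(r)$ for $r>0$ and $f(r):=0$
for $r\le0$. Then
$$\phi_\Omega=f(r)w+(1-\chi(r)^2)\phi_\Omega\,.$$
The second summand is smooth on $M$ and holomorphic in $a$. Since $\rho$ is
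integrable, Lemma~\ref{L2.1}~(1) shows that its contribution to $\beta(t)$ is
$\equiv0$.

The heat kernel is smooth, so for each $t$ there is
$g_t\in C_0^\infty(-\delta,\delta)$ with
$$\int_M\langle e^{-tD}(h(r)w),\rho_\Omega\rangle\,dx
=\int_{-\delta}^\delta h(r)g_t(r)\,dr\quad\text{for all }h\in L^1(-\delta,\delta)\,.$$
Take $h=f$ and apply Fourier inversion to $g_t$. This gives
$$\beta(t)\equiv\frac1{2\pi}\int_{\mathbb{R}}\FF_a\chi(-\xi)
\int_M\langle e^{-tD}(e^{i\xi r}w),\rho_\Omega\rangle\,dx\,d\xi\,.$$
Now insert Lemma~\ref{L2.1}~(2). The remainder contributes $O(t^N)$, because
$\FF_a\chi$ is bounded and $\rho$ is integrable. Setting
$G_{n,p}(r):=\int_\bO\langle P_{n,p}w,\Psi\rangle J\,dy$, we obtain
\begin{equation}\label{E4.a}
\beta(t)\equiv\sum_{0\le p\le n\le2N}\frac{t^n}{2\pi}\int_{\mathbb{R}}
e^{-t\xi^2}(i\xi)^p\,\FF_a\chi(-\xi)\,\FF_bG_{n,p}(\xi)\,d\xi\,.
\end{equation}

\subsection{The boundary terms}
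Since $\chi=1$ near $0$, we have $G_{n,p}^{(k)}(0)/k!=\int_\bO\II_{n,p,k}\,dy$.
Apply Lemma~\ref{L3.1} with $Q=4N+2$ to both Fourier integrals. As $p\le2N$, for
$\pm\xi\ge1$ the factor multiplying $e^{-t\xi^2}$ in the integrand of
Equation~\eqref{E4.a} is
$$\sum_{k<Q}\Gamma(1-a)\Gamma(1-b+k)\,e^{\pm i\pi(a-b+p+k)/2}\,
|\xi|^{a+b-2+p-k}\int_\bO\II_{n,p,k}\,dy+O(|\xi|^{-2N-2})\,.$$
Lemma~\ref{L3.2} applies with $s_k=(a+b-1+p-k)/2$, which is not an integer on
$\U_0$. Since $n-s_k=z_j$ for $j=2n-p+k$, the triple $(n,p,k)$ contributes
$$t^{z_j}\,c_{n,p,k}(a,b)\int_\bO\II_{n,p,k}\,dy\,.$$
Every triple with $j\le2N$ occurs. Those with $j>2N$ have $\Re(z_j)>N$ and may be
discarded. Hence there are holomorphic functions $h_n$ on $\U_0$ with
\begin{equation}\label{E4.b}
\beta(t)=\sum_{n=0}^{N-1}t^nh_n(a,b)+\sum_{j=0}^{2N}t^{z_j}\beta_j^\bO+O(t^N)\,.
\end{equation}

\subsection{The interior terms}
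Suppose that $\Re(a)<-2N$. Then $\Re(z_j)>N$ for all $j$, so the second sum in
Equation~\eqref{E4.b} is $O(t^N)$. Moreover $\phi_\Omega\in C^{2N}(V)$, so
Lemma~\ref{L2.1}~(1) gives
$$\beta(t)=\sum_{n=0}^{N-1}\frac{(-t)^n}{n!}\int_\Omega
\langle D^n\phi,\rho\rangle\,dx+O(t^N)\,,$$
with convergent integrals. Thus $h_n=\beta_n^\Omega$ on a non-empty open subset
of $\U_0$. Both functions are holomorphic (Lemma~\ref{L3.3}) and $\U_0$ is
connected, so they agree on $\U_0$. This proves Equation~\eqref{E1.f} and
Assertion~(1).

\subsection{The form of the coefficients}
Assertion~(2) is clear for $\langle D^n\phi,\rho\rangle$. The functions
$\II_{n,p,k}$ are defined without reference to a frame or to coordinates on
$\bO$. To count derivatives, work in coordinates $(r,y)$, where
$J^2=\det g(r,y)/\det g(0,y)$. Give $g^{uv}$, $\Phi$, and $\Psi$ order $0$, give
$a_1^u$ order $1$ and $a_0$ order $2$, and let each derivative add $1$. Then
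$\partial_r$ and $A$ raise the order by $1$, and $D$ raises it by $2$. Each
monomial of $P_{n,p}$ has $p$ factors $A$ and $n-p$ factors $D$. So $\II_{n,p,k}$
has the stated form and is homogeneous of order $2n-p+k=j$.

Finally, $\II_{0,0,0}=\langle\phi_0,\rho_0\rangle$. Put $s=a+b$. The reflection
and duplication formulas give
\begin{align*}
\frac{\Gamma(1-a)}{\Gamma(b)}+\frac{\Gamma(1-b)}{\Gamma(a)}
&=\frac2\pi\,\Gamma(1-a)\Gamma(1-b)\sin\frac{\pi s}2\,\cos\frac{\pi(a-b)}2\,,\\
\Gamma\Big(\frac{2-s}2\Big)\Gamma(s-1)
&=\frac{2^{s-2}\sqrt\pi}{\sin(\pi s/2)}\,\Gamma\Big(\frac{s-1}2\Big)\,.
\end{align*}
The product of these, multiplied by $2^{-s}/\sqrt\pi$, is $c_{0,0,0}(a,b)$. This
proves Assertion~(3).\qed

\begin{remark}\rm
As a check we compute $\beta_1^\bO$, to which only the triples $(0,0,1)$ and
$(1,1,0)$ contribute. Let $\nabla$ now be the connection for which $D$ has
Bochner form, so that $A=-2\nabla_r-\partial_r\log J$. Let $\phi_1$ and $\rho_1$
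be the normal covariant derivatives of $\Phi$ and $\Psi$ on $\bO$, and let
$L:=-\partial_rJ|_{r=0}$ be the trace of the second fundamental form. Then
$$\beta_1^\bO=c(a-1,b)\int_\bO\Big\{\langle\phi_1,\rho_0\rangle
+\frac{1-b}{a-1}\langle\phi_0,\rho_1\rangle
+\frac{b-a}{2(a-1)}L\langle\phi_0,\rho_0\rangle\Big\}\,dy\,.$$
Setting $b=0$ gives the formula in \cite[Theorem~1.6]{BG15}.
\end{remark}

\section{The log terms}\label{S5}

\subsection{The proof of Theorem~\ref{T1.2}}
Fix $(a,b)\in\U$ with $a+b\in\mathbb{Z}$, and fix
$0<\varepsilon_0<\min\{1,1-\Re(b)\}$. Equation~\eqref{E1.f} holds at
$(a,b+\varepsilon)$ uniformly on the circle $|\varepsilon|=\varepsilon_0$. Its
left side is holomorphic in $\varepsilon$ on the closed disc, since the heat
kernel is smooth. The coefficients on the right are holomorphic there apart from
at most a simple pole at $\varepsilon=0$. Let $R_j$ be the residue of
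$\beta_j^\bO(a,b+\varepsilon)$. The accompanying power of $t$ is
$$t^{z_j-\varepsilon/2}=t^{z_j}\{1-\tfrac12\varepsilon\log t+\cdots\}\,.$$
Averaging over the circle picks out the constant Laurent coefficient. By
Lemma~\ref{L3.3} this yields
$$\beta(t)=\sum_{n=0}^{N-1}t^n\beta_n^\Omega
+\sum_{j=0}^{2N}t^{z_j}\Big\{\beta_j^\bO-\frac{R_j}2\log t\Big\}+O(t^N)\,.$$
Multiplying by $\varepsilon$ before averaging picks out the residue, and yields
$$0=-\sum_{n=0}^{N-1}\ell_nt^n+\sum_{j=0}^{2N}R_jt^{z_j}+O(t^N)\,.$$
Add $\frac12\log t$ times the second equation to the first.\qed

\subsection{The proof of Corollary~\ref{C1.3}}
Let $a+b=-2\nu$. Then $c_{0,0,0}$ has no pole at $(a,b)$, so the formula for
$\beta_0^\bO$ persists. Theorem~\ref{T1.2} and the uniqueness of asymptotic
expansions show that Equation~\eqref{E1.f} holds for all $N$ exactly when every
$\ell_n$ vanishes. If $a\in\mathbb{Z}$, then $a$ and $b$ are non-positive
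integers. Hence $\phi$, $\rho$, and $F_n$ are smooth up to the boundary, and
$\ell_n=0$. If $a\notin\mathbb{Z}$, take $\Omega=[0,1]\subset\mathbb{R}/3\mathbb{Z}$
and $D=-\partial_x^2$. Let $\phi=x^{-a}$ and $\rho=x^{-b}(1+x)$ near $0$, and let
both vanish near $1$. For small $r$,
$$F_{\nu+1}(r)=\frac{(a)_{2\nu+2}}{(\nu+1)!}\,(r^{-2}+r^{-1})\,,$$
so $\ell_{\nu+1}\ne0$. This proves Assertion~(1).

Let $a+b=1-2\nu$. Then $F_n=r^{2\nu-2n-1}H_n$, and Equation~\eqref{E1.a} gives
$$H_n(a,0)=\frac{(a)_{2n}}{n!}\int_\bO\langle\phi_0,\rho_0\rangle\,dy\,.$$
Thus $\ell_n=0$ for $n<\nu$ and $\ell_\nu=H_\nu(a,0)$. This proves Assertion~(2).

In Assertion~(3) we may replace $\mathbb{R}$ by $\mathbb{R}/3\mathbb{Z}$. Indeed,
the heat kernel of the circle is the periodization of that of the line, so the
two differ by $O(t^{-1/2}e^{-1/t})$ on $[0,1]^2$. Near the boundary, $\Phi$,
$\Psi$, and $J$ are locally constant, so $\beta_j^\bO=0$ for $j\ge1$. Also
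$\ell_0=1$, and $\ell_n=0$ for $n\ge1$. We have
$\beta_0^\Omega=\log\eta+\int_\eta^{1/2}\Xi_1\Xi_2\,x^{-1}dx$, and $\beta_0^\bO$
is the constant term of
\begin{align*}
c(a,b+\varepsilon)&=\frac{\Gamma(1-a)\Gamma(a-\varepsilon)}{2\pi}
\sin\Big(\pi a-\frac{\pi\varepsilon}2\Big)\Gamma\Big(\frac\varepsilon2\Big)\\
&=\frac1\varepsilon-\psi(a)-\frac\pi2\cot(\pi a)-\frac\gamma2+O(\varepsilon)\,.
\end{align*}
Since $\pi\cot(\pi a)=\psi(b)-\psi(a)$, Assertion~(3) follows from
Theorem~\ref{T1.2} with $N=2$.\qed

\begin{remark}\rm
The constant in Assertion~(3) agrees with the one in \cite[Theorem~1.2]{BG14}.
The substitution $u=(1-q)/(1+q)$ and the formula
$\psi(s)+\gamma=\int_0^1(1-u^{s-1})(1-u)^{-1}du$ give
$$\frac12\int_0^1\Big\{\frac{(1+q)^{a-1}}{(1-q)^a}+\frac{(1-q)^{a-1}}{(1+q)^a}
-\frac2{1+q}\Big\}\frac{dq}q=-\frac{\psi(a)+\psi(b)}2-\gamma\,.$$
It remains to add the elementary integral
$$\int_0^1\Big\{\frac1{1+q}-\frac1{\sqrt{1+q^2}}\Big\}\frac{dq}q
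=-\log(\sqrt2-1)-2\log2\,.$$
\end{remark}

\begin{thebibliography}{99}

\bibitem{ARR} A. Agrachev, L. Rizzi, and T. Rossi,
\emph{Relative heat content asymptotics for sub-Riemannian manifolds},
arXiv:2110.03926.

\bibitem{BG14} M. van den Berg and P. Gilkey,
\emph{Heat content with singular initial temperature and singular specific heat},
arXiv:1401.6373. Statements and numbering refer to the version dated
24 January 2014.

\bibitem{BG15} M. van den Berg and P. Gilkey,
\emph{Heat flow out of a compact manifold},
J. Geom. Anal. \textbf{25} (2015), 1576--1601. Numbering refers to
arXiv:1306.6257.

\bibitem{BGK} M. van den Berg, P. Gilkey, and H. Kang,
\emph{Neumann heat content asymptotics with singular initial temperature and
singular specific heat}, arXiv:1212.1400.

\bibitem{BGS} M. van den Berg, P. Gilkey, and R. Seeley,
\emph{Heat content asymptotics with singular initial temperature distributions},
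J. Funct. Anal. \textbf{254} (2008), 3093--3122.

\bibitem{BGV} N. Berline, E. Getzler, and M. Vergne,
\emph{Heat kernels and Dirac operators}, Springer, 1992.

\bibitem{E} A. Erd\'elyi,
\emph{Asymptotic representations of Fourier integrals and the method of
stationary phase}, J. Soc. Indust. Appl. Math. \textbf{3} (1955), 17--27.

\bibitem{GG} D. Grieser and M. J. Gruber,
\emph{Singular asymptotics lemma and push-forward theorem}, arXiv:math/0009161.

\bibitem{L} P. D. Lax,
\emph{Asymptotic solutions of oscillatory initial value problems},
Duke Math. J. \textbf{24} (1957), 627--646.

\bibitem{MPPP} M. Miranda Jr., D. Pallara, F. Paronetto, and M. Preunkert,
\emph{Short-time heat flow and functions of bounded variation in $\mathbb{R}^N$},
Ann. Fac. Sci. Toulouse Math. (6) \textbf{16} (2007), 125--145.

\bibitem{Sa} A. Savo,
\emph{Uniform estimates and the whole asymptotic series of the heat content on
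manifolds}, Geom. Dedicata \textbf{73} (1998), 181--214.

\bibitem{Sch} N. Schilling,
\emph{Short-time heat content asymptotics via the wave and eikonal equations},
arXiv:2001.08789.

\bibitem{V} D. V. Vassilevich,
\emph{Heat kernel expansion: user's manual},
Phys. Rep. \textbf{388} (2003), 279--360.

\end{thebibliography}
\end{document}
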